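\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Rigid self-similar manifolds]{Self-similar manifolds with finitely many quasisymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sierpi\'nski carpet has only finitely many quasisymmetric self-maps, but no self-similar manifold with this property appears to be known. We prove that every closed connected triangulable manifold of dimension at least four carries an Ahlfors regular, linearly locally contractible and approximately self-similar metric whose quasisymmetry group is finite. We also give an example in dimension three. The metrics are locally modelled on products. The product structure forces quasisymmetries to be bi-Lipschitz on the factors, and a blow-up argument then shows that they are affine.
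\end{abstract}

\section{Introduction}

\subsection{Background}
A compact metric space is \emph{approximately self-similar}, in the sense of Kleiner \cite{Kl}, if each of its balls, rescaled to unit size, is uniformly bi-Lipschitz to an open subset of the space. Such a space has many local symmetries. A basic problem of quasiconformal geometry is to determine its global ones, that is, its group of quasisymmetric self-homeomorphisms.

Bonk and Merenkov \cite{BM} discovered that this group can be finite: for the standard Sierpi\'nski carpet it consists of eight isometries. Finiteness also holds for carpet Julia sets of postcritically finite rational maps \cite{BLM}. These proofs start from the peripheral circles, which every homeomorphism must permute.

A manifold has no such distinguished subsets, and the familiar self-similar manifolds have infinite quasisymmetry groups. Doubling circles of bounded turning are quasicircles \cite{TV}. Ahlfors $2$-regular, linearly locally contractible $2$-spheres are quasispheres \cite{BK}, and so are the snowspheres of Meyer \cite{Me}. The boundary of a non-elementary hyperbolic group carries an infinite group of quasisymmetries. Even in Pansu's rigidity theorem \cite{Pa2}, the group is a Lie group of positive dimension. Recently Miller and Tian \cite{MT} showed that the Brownian sphere is almost surely quasisymmetrically rigid, but that space is self-similar only in distribution.

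These results leave open the following question: \emph{can an approximately self-similar closed manifold have a finite quasisymmetry group?} We have not found the question stated in print, and we know of no earlier example.

\subsection{Main result}
We show that in dimensions four and higher, rigidity places no restriction on the topology of a triangulable manifold.

\begin{theorem}\label{main}
Let $M$ be a closed connected triangulable manifold of dimension $n\ge4$. Then $M$ carries an Ahlfors regular, linearly locally contractible and approximately self-similar metric with only finitely many quasisymmetric self-homeomorphisms. Moreover, there is a continuum of such metrics, no two of which have quasisymmetrically equivalent non-empty open subsets.
\end{theorem}

This applies in particular to spheres, tori and all other closed connected smooth manifolds of dimension at least four. In dimension three we obtain one example.

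\begin{theorem}\label{main3}
The product of a circle and a closed orientable surface of genus two carries an Ahlfors regular, linearly locally contractible and approximately self-similar metric with only finitely many quasisymmetric self-homeomorphisms.
\end{theorem}

Dimension one is excluded by \cite{TV}. We do not settle dimension two, nor the case of a general $3$-manifold.

\subsection{Main techniques}
The first ingredient is that the quasisymmetry class of a product can remember the bi-Lipschitz classes of its factors. If one factor is strongly snowflaked, then quasisymmetries preserve the leaves parallel to the other. We prove this by the length-volume method of Pansu \cite{Pa1} and Tyson \cite{Ty}. Leaf-preserving quasisymmetries are then bi-Lipschitz. Le Donne and Xie \cite{LX} established this principle for spaces with unbounded geodesic fibers; see also \cite{KOR}. We need a local version in which the leaves may contain no rectifiable curves.

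The second ingredient is a self-similar metric on $\R^m$, $m\ge2$, which is locally quasisymmetric to the Euclidean one but admits very few bi-Lipschitz maps. It is defined by a lacunary trigonometric sum. We blow up a bi-Lipschitz map at a point of differentiability, as in Tukia's work on M\"obius groups \cite{Tu}. The derivative is then identified by a Fourier argument of the kind used for lacunary series and Riesz products \cite{Zy}.

Thus each factor by itself has an infinite-dimensional family of local quasisymmetries, while the product has only countably many.

\subsection{Sketch of the proof}
We fold $M$ onto the cube $[0,1]^n=[0,1]^2\times[0,1]^{n-2}$, following Alexander \cite{Al}, and pull back a product of two of our metrics. Away from a set of codimension two, every quasisymmetry of $M$ is affine in suitable charts. It could still stretch one factor and shrink the other, but this is excluded because the leaves are compact. Hence it is an isometry of a piecewise flat metric on $M$, and the cone points of that metric leave only finitely many possibilities.

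\subsection*{Organization of the paper}
Section \ref{s:pre} fixes terminology and gives a criterion for self-similarity. Section \ref{s:prod} treats products. The model spaces are constructed in Section \ref{s:model}, and their rigidity is proved in Section \ref{s:rig}. Section \ref{s:man} contains the proofs of the two theorems.

\section{Preliminary}\label{s:pre}

\subsection{Metric spaces}
We write $A\lesssim B$ if $A\le CB$ for a constant independent of the points and scales involved, and $A\approx B$ if also $B\lesssim A$. The maximum norm on $\R^m$ is $|\cdot|$, and $|E|$ is the diameter of $E$ in this norm. Products of metric spaces carry the maximum metric.

A complete metric space is \emph{$\alpha$-regular} if it has a Borel measure $\mu$ with $\mu(B(x,r))\approx r^\alpha$ for all $x$ and all $r$ below a fixed radius. For compact spaces this is Ahlfors regularity. We call a space \emph{admissible of dimension $\alpha$} if it is $\alpha$-regular, connected, locally connected and not a point. In that case $\alpha\ge1$, and connected open sets are path connected. For $s\ge1$ we set $Y^{(s)}=(Y,d_Y^{1/s})$. This space is $s\beta$-regular when $Y$ is $\beta$-regular.

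A compact space $(M,d)$ is \emph{approximately self-similar} if there is $L$ such that every rescaled ball $(B(p,r),d/r)$ with $r\le\diam M$ is $L$-bi-Lipschitz to an open subset of $M$. It is \emph{linearly locally contractible} if there is $L$ such that every sufficiently small ball $B(p,r)$ is contractible in $B(p,Lr)$.

A homeomorphism $\varphi$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $d(x,y)\le t\,d(x,z)$ implies $d(\varphi x,\varphi y)\le\eta(t)\,d(\varphi x,\varphi z)$. Inverses and compositions of such maps are again quasisymmetric \cite[Chapter 10]{He}.

\subsection{Pullback metrics}
Let $M$ be a closed connected manifold and $\pi$ a continuous finite-to-one map from $M$ to a metric space. The \emph{pullback metric} is
\begin{equation}\label{pull}
d(p,q)=\inf\{\diam\pi(E): E\subseteq M\text{ is a continuum containing }p,q\}.
\end{equation}
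The triangle inequality follows by taking unions. If $d(p_j,q_j)\to0$, then the corresponding continua subconverge to a continuum in a fiber of $\pi$, which is a point. Together with local connectedness, this shows that $d$ is a metric inducing the topology of $M$.

\begin{lemma}\label{zoomlemma}
Suppose that there is $C$ with the following property. For every $p\in M$ and every small $r>0$ there are open sets $O,O'\subseteq M$, with $O$ contractible, and a homeomorphism $F:O\to O'$ such that
\begin{enumerate}
\item $B(p,r/C)\subseteq O\subseteq B(p,Cr)$ and $B(F(p),1/C)\subseteq O'$;
\item $\diam\pi(F(E))\approx r^{-1}\diam\pi(E)$ for every continuum $E\subseteq O$.
\end{enumerate}
Then $(M,d)$ is approximately self-similar and linearly locally contractible.
\end{lemma}

\begin{proof}
Linear local contractibility is immediate from (1). Let $\varepsilon>0$ be a small constant and let $q,q'\in B(p,\varepsilon r)$. The nearly optimal continua for $d(q,q')$ lie in $B(p,r/C)$, so (2) gives $d(Fq,Fq')\lesssim d(q,q')/r$. In particular $Fq$ and $Fq'$ lie within $O(\varepsilon)$ of $F(p)$. The same argument applied to $F^{-1}$ gives the reverse inequality. This handles all small balls, and for large balls we use the identity map.
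\end{proof}

\section{Cartesian products}\label{s:prod}

In this section $X$, $X'$ and $Y$ are admissible spaces of dimensions $\alpha$, $\alpha'$ and $\beta$. We fix $s>\max\{\alpha,\alpha'\}$ and write $\rho=d_Y^{1/s}$.

\begin{proposition}\label{product}
Let $\varphi:\Omega\to\Omega'$ be a quasisymmetric homeomorphism between non-empty open subsets of $X\times Y^{(s)}$ and $X'\times Y^{(s)}$. Then $\alpha=\alpha'$, and every point of $\Omega$ has a neighborhood $U\times V$ on which
\[
\varphi(x,y)=(\varphi_y(x),\psi(y)).
\]
Here $\psi$ and all $\varphi_y$ are bi-Lipschitz homeomorphisms onto open subsets of $Y$ and $X'$, respectively.
\end{proposition}

We first show that leaves are preserved.

\begin{lemma}\label{leaves}
If $U\times V\subseteq\Omega$ is open and $U$ is connected, then the second component $\varphi^Y$ of $\varphi$ is independent of $x$ on $U\times V$.
\end{lemma}

\begin{proof}
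Suppose that $\varphi^Y(x_1,y_0)\ne\varphi^Y(x_2,y_0)$, and let $E\subseteq U$ be a continuum containing $x_1$ and $x_2$. Put $v(z)=d_Y(\varphi^Y(z),\varphi^Y(x_1,y_0))$. There are $c_0>0$ and a ball $V_0\Subset V$ about $y_0$ such that the interval $v(E\times\{y\})$ has length at least $c_0$ for all $y\in V_0$.

For small $r$, take maximal $r$-separated sets $\{a_i\}_{i\in I}$ in $E$ and $\{b_j\}_{j\in J}$ in $(V_0,\rho)$. Then $\#I\lesssim r^{-\alpha}$ and $\#J\gtrsim r^{-s\beta}$. Let $B_{ij}=B((a_i,b_j),r)$ and $D_{ij}=\diam\varphi(B_{ij})$.

The balls $\frac12B_{ij}$ are disjoint. By quasisymmetry, $\varphi(\frac12B_{ij})$ contains a ball of radius $D_{ij}/(2\eta(2))$ once $r$ is small. All these balls lie in a fixed compact set, so
\[
\sum_{i,j}D_{ij}^{\,\alpha'+s\beta}\lesssim1.
\]

On the other hand, $v$ oscillates by at most $D_{ij}^s$ on $B_{ij}$. Hence $\sum_iD_{ij}^s\ge c_0$ for each $j$. H\"older's inequality with the exponent $p=\beta+\alpha'/s>1$ gives
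\[
\sum_{i,j}D_{ij}^{\,\alpha'+s\beta}=\sum_j\sum_i(D_{ij}^s)^p\ge c_0^p\,\#J\,(\#I)^{1-p}\gtrsim r^{\alpha(p-1)-s\beta}.
\]
Since $\alpha(p-1)<\alpha\beta<s\beta$, the two estimates are incompatible as $r\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{product}]
Fix $z_0=(x_0,y_0)\in\Omega$. Choose relatively compact open neighborhoods $U'\times V'\subseteq\Omega'$ of $\varphi(z_0)$ and $U\times V\subseteq\varphi^{-1}(U'\times V')$ of $z_0$, with $U$ and $U'$ connected. Lemma \ref{leaves} gives $\varphi(x,y)=(\varphi_y(x),\psi(y))$ on $U\times V$. Applied to $\varphi^{-1}$, it gives
\begin{equation}\label{back}
\varphi^{-1}\big(U'\times\{\psi(y)\}\big)\subseteq X\times\{y\}\qquad\text{for }y\in V.
\end{equation}
It follows that $\psi$ and all $\varphi_y$ are open maps.

We claim that, for $x\in U$ and $y,y'\in V$,
\begin{equation}\label{vertical}
d\big(\varphi(x,y),\varphi(x,y')\big)\approx\rho(\psi(y),\psi(y')).
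\end{equation}
The left side is clearly at least the right side. For the converse, let $w=\varphi^{-1}(\varphi_y(x),\psi(y'))$. By \eqref{back}, $w$ has second coordinate $y'$, so it is at least as far from $(x,y)$ as $(x,y')$ is. Quasisymmetry now gives \eqref{vertical}.

Choose a small neighborhood $V_0$ of $y_0$ and a ball $U''\subseteq U'$ such that $U''\times\psi(V_0)\subseteq\varphi(U\times V)$. By \eqref{back}, $U''\subseteq\varphi_y(U)$ for all $y\in V_0$. Let $y\in V_0$ and let $r$ be small. Let $y'$ be any point with $\rho(y,y')=r$; such points exist because $Y$ is connected. Set $h=\rho(\psi(y),\psi(y'))$. By \eqref{vertical} and quasisymmetry, all $x,x'\in U$ satisfy
\begin{equation}\label{horizontal}
\begin{aligned}
d(x,x')\le r&\implies d(\varphi_y(x),\varphi_y(x'))\lesssim h,\\
d(x,x')\ge r&\implies d(\varphi_y(x),\varphi_y(x'))\gtrsim h.
\end{aligned}
\end{equation}

A maximal $r$-separated subset of $U$ has $\approx r^{-\alpha}$ points. By \eqref{horizontal}, its image under $\varphi_y$ is an $h/C$-separated subset of $U'$ whose $Ch$-neighborhood contains $U''$. So it has $\approx h^{-\alpha'}$ points, and $h\approx r^{\alpha/\alpha'}$.

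Thus $\rho(\psi(y),\psi(y'))\approx\rho(y,y')^{\alpha/\alpha'}$ near $y_0$. All non-empty open subsets of $Y$ have the same Hausdorff dimension, so $\alpha=\alpha'$ and $h\approx r$. Hence $\psi$ is bi-Lipschitz near $y_0$. Taking $r=d(x,x')$ in \eqref{horizontal} shows that each $\varphi_y$ is bi-Lipschitz on a fixed neighborhood of $x_0$.
\end{proof}

\section{Model spaces}\label{s:model}

\subsection{Definition}
Let $m\ge2$ and $0<\lambda\le1/(2m+2)$. For $x\in\R^m$ and $k\ge0$ put
\[
\tau(x)=\sum_{i=1}^m\cos\pi x_i+\prod_{i=1}^m\cos\pi x_i,\qquad
S_k(x)=S_k^\lambda(x)=\sum_{j=0}^{k-1}\big(1+\lambda\tau(3^jx)\big).
\]
The functions $S_k$ are invariant under the reflections in the hyperplanes $\{x_i=l\}$, $l\in\Z$, and hence under $2\Z^m$. They satisfy
\begin{equation}\label{cocycle}
\begin{gathered}
S_{k+j}(x)=S_k(x)+S_j(3^kx),\qquad j/2\le S_j\le3j/2,\\
|S_k(x)-S_k(x')|\lesssim3^k|x-x'|.
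\end{gathered}
\end{equation}

Given a constant $c>0$, define $w(x,0)=0$ and
\[
w(x,t)=e^{-cS_{k(t)}(x)},\qquad k(t)=\max\{0,\lfloor\log_3(1/t)\rfloor\}\quad\text{for }t>0.
\]
By \eqref{cocycle}, $w$ is non-decreasing in $t$, and $w(x,t)\approx w(x',t')$ whenever $t\approx t'$ and $|x-x'|\lesssim t$. Moreover, for $0<t'\le t\le1$, the ratio $w(x,t')/w(x,t)$ lies between constant multiples of two fixed positive powers of $t'/t$.

\begin{lemma}\label{model}
There are $c>0$ and $\alpha_0$, depending only on $m$, with the following property. For each $\lambda$ there is a $2\Z^m$-invariant metric $d_\lambda$ on $\R^m$ with
\[
d_\lambda(x,x')\approx w(x,|x-x'|).
\]
The space $X_\lambda^m=(\R^m,d_\lambda)$ is admissible of dimension at most $\alpha_0$. On bounded sets, $d_\lambda$ is quasisymmetric to the Euclidean metric.
\end{lemma}

\begin{proof}
First take $c=1$. The properties of $w$ show that
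\[
\max\{w(x,|x-x'|),\,w(x',|x-x'|)\}
\]
is a quasimetric, with a constant depending only on $m$. A small power of it is therefore comparable to a metric \cite[Proposition 14.5]{He}. This determines $c$. Taking the supremum over translations by $2\Z^m$ makes the metric invariant. The quasisymmetry follows from the power bounds on $w$.

Consider the expanding map $x\mapsto3x$ of $\R^m/2\Z^m$. Since $1/2\le1+\lambda\tau\le3/2$, the potential $-\kappa(1+\lambda\tau)$ has zero pressure for some $\kappa\in(0,2m\log3]$. By the existence theorem for Gibbs measures of H\"older potentials \cite{PU}, there is a periodic measure $\mu$ with
\[
\mu(\{x':|x'-x|<3^{-k}\})\approx e^{-\kappa S_k(x)}.
\]
Hence $X_\lambda^m$ is $(\kappa/c)$-regular.
\end{proof}

\subsection{Diameters and rescaling}
Let $X$ be a model space. Let $Y$ be either a model space or the real line; in the second case put $w_Y(y,t)=t$. A bounded set $E\subseteq X\times Y^{(s)}$ with projections $E_X$ and $E_Y$ satisfies
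\begin{equation}\label{diam}
\diam E\approx\max\big\{w_X(x,|E_X|),\ w_Y(y,|E_Y|)^{1/s}\big\}\qquad\text{for all }(x,y)\in E.
\end{equation}

Next let $k,k'\ge0$ and $3^{k'}x_1\equiv3^kx_0\pmod{2\Z^m}$. The map $f(x)=x_1+3^{k-k'}(x-x_0)$ satisfies $3^{k'}f(x)\equiv3^kx$. So \eqref{cocycle} gives
\begin{equation}\label{rescale}
w(f(x),3^{k-k'}t)\approx\frac{w(x,t)}{w(x_0,3^{-k})}\qquad\text{for }|x-x_0|,\ t\le4\cdot3^{-k},
\end{equation}
with constants depending on $k'$ but not on $k$.

\section{Rigidity of the model spaces}\label{s:rig}

Let $\cA_m$ be the countable set of maps $x\mapsto3^kPx+b$, where $k\in\Z$, $P$ is a signed permutation matrix, and $b\in2\Z[1/3]^m$.

\begin{theorem}\label{local}
Let $Y$ be admissible, $m\ge2$ and $s>\alpha_0(m)$. Let $\varphi$ be a quasisymmetric homeomorphism between non-empty open subsets of $X^m_\lambda\times Y^{(s)}$ and $X^m_{\lambda'}\times Y^{(s)}$. Then $\lambda=\lambda'$, and locally
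\[
\varphi(x,y)=(f(x),\psi(y))
\]
with $f\in\cA_m$ and $\psi$ bi-Lipschitz. If $Y$ is a model space on $\R^{m'}$, then also $\psi\in\cA_{m'}$.
\end{theorem}

\subsection{Affine maps}
\begin{lemma}\label{fourier}
Let $A$ be an invertible matrix and $b\in\R^m$. Suppose that the functions
\[
D_k(x)=S_k^{\lambda'}(Ax+b)-S_k^\lambda(x),\qquad k\ge0,
\]
are uniformly bounded on some ball $B$. Then $\lambda=\lambda'$, and $x\mapsto Ax+b$ belongs to $\cA_m$.
\end{lemma}

\begin{proof}
Write $\tau(x)=\sum_{\xi\in\Xi}a_\xi e^{i\pi\xi\cdot x}$. Here $\Xi$ consists of the vectors $\pm e_l$, for which $a_\xi=1/2$, and the vectors in $\{\pm1\}^m$, for which $a_\xi=2^{-m}$. These two values differ because $m\ge2$. No element of $\Xi$ is a positive multiple of another.

Let $D\in L^\infty(B)$ be a weak$^*$ limit point of $(D_k)$. Take $\chi\in C_c^\infty(B)$ with $\int\chi=1$, and put $\hat\chi(\omega)=\int\chi(x)e^{-i\pi\omega\cdot x}dx$. Then $|\hat\chi(\omega)|\lesssim1/|\omega|$. Fix $\xi\in\Xi$. By the Riemann--Lebesgue lemma,
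\begin{multline}\label{series}
\int D\chi\, e^{-i\pi3^q\xi\cdot x}dx\\
=\sum_{j\ge0}\sum_{\zeta\in\Xi}a_\zeta\Big[\lambda'e^{i\pi3^j\zeta\cdot b}\,\hat\chi(3^q\xi-3^jA^T\zeta)-\lambda\,\hat\chi(3^q\xi-3^j\zeta)\Big]
\end{multline}
tends to zero as $q\to\infty$.

For a fixed $\omega\ne0$, either $3^j\omega=3^q\xi$ or $|3^q\xi-3^j\omega|\gtrsim3^{\max\{q,j\}}$. So the series converges absolutely, and the terms in which $\hat\chi$ has a non-zero argument contribute $O(q3^{-q})$. Among the terms with factor $\lambda$, exactly one remains, namely $-\lambda a_\xi$. Hence there must be $\zeta\in\Xi$ and $l\in\Z$ with $3^lA^T\zeta=\xi$. This pair is unique because $A$ is invertible, and \eqref{series} yields
\begin{equation}\label{match}
\lambda'a_\zeta\, e^{i\pi3^{q+l}\zeta\cdot b}\longrightarrow\lambda a_\xi\qquad\text{as }q\to\infty.
\end{equation}

The map $\xi\mapsto\zeta$ is injective, so it permutes $\Xi$. Taking absolute values in \eqref{match} and summing over $\xi$ gives $\lambda=\lambda'$. Consequently $a_\zeta=a_\xi$. Thus $A^T$ sends each coordinate vector to a signed coordinate vector times a power of $3$. It also sends $(1,\dots,1)$ to a multiple of a vector in $\{\pm1\}^m$, so these powers coincide.

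Finally, \eqref{match} shows that $\dist(3^jb_i,2\Z)\to0$ for each coordinate $b_i$. As long as this distance is below $1/3$, it triples when $j$ increases by one. It is therefore eventually zero.
\end{proof}

\subsection{Blow-up procedure}
\begin{proposition}\label{bilip}
Let $f$ be a bi-Lipschitz homeomorphism from a connected open subset of $X^m_\lambda$ onto an open subset of $X^m_{\lambda'}$. Then $\lambda=\lambda'$, and $f$ is the restriction of an element of $\cA_m$.
\end{proposition}

\begin{proof}
Write $S=S^\lambda$ and $S'=S^{\lambda'}$. The bi-Lipschitz condition says that
\begin{equation}\label{bl}
\big|S_{k(|x-x'|)}(x)-S'_{k(|f(x)-f(x')|)}(f(x))\big|\le C\qquad\text{for }x\ne x'.
\end{equation}
By Lemma \ref{model}, $f$ is locally quasisymmetric, and hence locally quasiconformal, in the Euclidean metric. It is therefore differentiable almost everywhere with invertible derivative \cite{Va}. Let $x_0$ be such a point and $A=Df(x_0)$.

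Fix $j\ge0$ and $|z|\le1$, and put $x=x_0+3^{-q}z$ and $x'=x+3^{-q-j}e_1$. As $q\to\infty$,
\[
|f(x)-f(x')|=3^{-q-j}\big(|Ae_1|+o(1)\big).
\]
So \eqref{bl} gives $|S_{q+j}(x)-S'_{q+j}(f(x))|\le C'$ for all large $q$, where $C'$ does not depend on $j$ or $z$. Subtracting the same estimate for $j=0$ and using \eqref{cocycle}, we get
\[
\big|S_j(3^qx_0+z)-S'_j\big(3^qf(x_0)+Az+o(1)\big)\big|\le2C'.
\]
Along a subsequence, $3^qx_0\to\theta$ and $3^qf(x_0)\to\theta'$ modulo $2\Z^m$. In the limit,
\[
|S_j(\theta+z)-S'_j(\theta'+Az)|\le2C'\qquad\text{for all }j\ge0,\ |z|\le1.
\]
By Lemma \ref{fourier}, $\lambda=\lambda'$ and $A$ is a signed permutation matrix times a power of $3$.

Thus $Df$ is a similarity almost everywhere, and $f$ is $1$-quasiconformal. Such a map is smooth with invertible derivative. For $m=2$ this follows from Weyl's lemma, and for $m\ge3$ it is Gehring's form of Liouville's theorem \cite{Ge}. The continuous function $Df$ takes its values in a closed discrete subset of $GL_m(\R)$, so it is constant.

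Hence $f$ is affine. Now \eqref{bl} shows that Lemma \ref{fourier} applies to $f$ itself, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Proposition \ref{product}, $\varphi(x,y)=(\varphi_y(x),\psi(y))$ on a neighborhood $U\times V$ of any given point. We may take $U$ and $V$ connected. By Proposition \ref{bilip}, $\lambda=\lambda'$ and $\varphi_y\in\cA_m$. For fixed $x$, the map $y\mapsto\varphi_y(x)$ is continuous on $V$ and has countable range, so it is constant. The last assertion is Proposition \ref{bilip} applied to $\psi$.
\end{proof}

\section{Rigid manifolds}\label{s:man}

\subsection{Construction}
Let $M$ be as in Theorem \ref{main}, and put $m=n-2$. Fix a model space $Y$ on $\R^m$ and a number $s>\alpha_0(2)$. For $0<\lambda\le1/6$ let
\[
Z_\lambda=X^2_\lambda\times Y^{(s)}.
\]
As a set, $Z_\lambda=\R^2\times\R^m=\R^n$.

Take the barycentric subdivision of a triangulation of $M$. We call its $n$-simplices \emph{tiles} and denote their number by $T$. Sending the barycenter of each $i$-simplex to the $i$-th vertex of $\Delta=\{z:z_i\ge0,\ \sum z_i\le1\}$ defines a map $M\to\Delta$ that is a homeomorphism on each tile. Compose it with the homeomorphism
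\[
\Delta\to[0,1]^n,\qquad z\mapsto\frac{\sum_iz_i}{\max_iz_i}\,z,
\]
and call the result $\pi:M\to[0,1]^n$. We write $(\sigma,z)$ for the point of the tile $\sigma$ over $z$. Two properties are immediate.
\begin{enumerate}
\item[(a)] Whether $(\sigma,z)=(\sigma',z)$ depends only on $\sigma$, $\sigma'$ and the open face of the cube that contains $z$.
\item[(b)] A point over the boundary of the cube lies in at least two tiles. A point over an open facet, or over the corner $(1,\dots,1)$, lies in exactly two.
\end{enumerate}

Let $d$ be the pullback \eqref{pull} of the metric of $Z_\lambda$ under $\pi$. Let $\Sigma$ be the preimage of the $(n-2)$-skeleton of the cube.

Each point of $M\setminus\Sigma$ has a chart into $\R^n$. It is given by $\pi$ on one tile and, at a point over a facet, by the mirror image of $\pi$ on the other tile. For a continuum $E$ in the chart, the Euclidean diameters of the two projections of $E$ and of $\pi(E)$ agree up to a factor of two. By \eqref{diam} and the reflection invariance of $w$, these charts are locally bi-Lipschitz from $(M,d)$ to $Z_\lambda$.

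\begin{lemma}\label{geometry}
The space $(M,d)$ is Ahlfors regular, linearly locally contractible and approximately self-similar.
\end{lemma}

\begin{proof}
Put a copy of the regular measure of $Z_\lambda$ on each tile. The ball $B(p,r)$ projects into $B(\pi(p),r)$. By \eqref{diam}, it contains the part of a tile lying over a box centered at $\pi(p)$ whose two factors both have diameter $\approx r$. This gives Ahlfors regularity.

We verify the hypotheses of Lemma \ref{zoomlemma}. Let $p=(\sigma_0,(x,y))$ and let $r$ be small. Choose $k,l\ge1$ with
\[
w_X(x,3^{-k})\approx r\approx w_Y(y,3^{-l})^{1/s}.
\]
Put $k_i=k$ for $i\le2$ and $k_i=l$ for $i>2$. Choose $v\in[0,1]^n$ with $v_i\in3^{-k_i}\Z$ and $|v_i-\pi(p)_i|\le3^{-k_i}/2$. Define
\[
R=\{z\in[0,1]^n:|z_i-v_i|<3^{-k_i}\text{ for all }i\},\qquad O=\{(\sigma,z):z\in R,\ (\sigma_0,v)\in\sigma\}.
\]
Every face of the cube that meets $R$ contains $v$. So $O$ is a component of $\pi^{-1}(R)$, and it contracts radially to $(\sigma_0,v)$.

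Set $v_i'=v_i$ if $v_i\in\{0,1\}$. Otherwise choose $v_i'\in\{1/3,2/3\}$ with $3v_i'\equiv3^{k_i}v_i\pmod2$; this congruence also holds in the first case. Define $R'$ and $O'$ in the same way from $v'$, with all radii equal to $1/3$.

The affine map $z_i\mapsto v_i'+3^{k_i-1}(z_i-v_i)$ sends $R$ onto $R'$ and preserves the open faces. By (a), it induces a homeomorphism $F:O\to O'$. Condition (2) of Lemma \ref{zoomlemma} follows from \eqref{diam} and \eqref{rescale}. Condition (1) follows from \eqref{diam}, since $\pi(p)$ and $\pi(F(p))$ lie in the concentric boxes of half the size.
\end{proof}

\subsection{Proof of the rigidity}
\begin{proof}[Proof of Theorem \ref{main}]
In view of Lemma \ref{geometry}, it remains to study the quasisymmetries.

Suppose that the metrics for $\lambda$ and $\lambda'$ have quasisymmetrically equivalent non-empty open subsets. As $\Sigma$ is closed and nowhere dense, some point and its image both lie outside $\Sigma$. Theorem \ref{local} then gives $\lambda=\lambda'$.

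Now fix $\lambda$, and let $\varphi$ be a quasisymmetric self-homeomorphism of $(M,d)$. Give $M$ also the length metric $g$ in which each tile is a Euclidean unit cube. The tiles are isometrically embedded because $\pi$ is $1$-Lipschitz. For the rest of the proof, Lipschitz constants and Hausdorff measures refer to $g$.

\emph{Step 1: $\varphi$ is Lipschitz.} The set $\Sigma\cup\varphi^{-1}(\Sigma)$ is closed and has topological dimension $n-2$. Its complement $G$ is therefore open, dense and connected \cite[Chapter IV]{HW}. By Theorem \ref{local}, in charts on $G$ we have
\begin{equation}\label{affine}
\varphi(x,y)=(3^kPx+b,\ 3^lP'y+b').
\end{equation}
The changes of charts are compositions of coordinate reflections. So the pair $(k,l)$ is well defined and locally constant on $G$, hence constant.

Consider a small Euclidean ball in a closed tile, disjoint from $\varphi(\Sigma)$. By \eqref{affine}, convexity and continuity, $\varphi^{-1}$ is Lipschitz on it. Hence $\varphi^{-1}(\Sigma\setminus\varphi(\Sigma))$ is $\cH^{n-1}$-null, and so is $M\setminus G$. In each tile, almost every segment in a given direction therefore lies in $G$. It follows that $\varphi$ is Lipschitz on $M$ with constant $\max\{3^k,3^l\}$.

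\emph{Step 2: $\varphi$ is an isometry of $g$.} On each tile, the last $m$ coordinates of $\pi\circ\varphi$ are Lipschitz, and their $x$-derivative vanishes almost everywhere. They are thus independent of $x$. So $\varphi$ maps each slice $\{(\sigma,(x,y)):x\in[0,1]^2\}$ into a set $\pi^{-1}([0,1]^2\times\{y'\})$, which has area at most $T$.

For almost every $y$, almost all points of the slice lie in $G$, so its image has area at least $3^{2k}$. Hence $3^{2k}\le T$. Exchanging the two factors gives $3^{ml}\le T$.

These bounds apply to every iterate $\varphi^j$, $j\in\Z$, whose exponents are $(jk,jl)$. Therefore $k=l=0$. By Step 1, both $\varphi$ and $\varphi^{-1}$ are $1$-Lipschitz.

\emph{Step 3: finiteness.} Suppose that $p$ lies in $t$ tiles and that $j$ coordinates of $\pi(p)$ belong to $\{0,1\}$. Then the volume density of $g$ at $p$ is $t2^{-j}$. By (b), the points of density $2^{1-n}$ form a finite non-empty set, which every isometry preserves. Let $v$ be one of these points, and let $B$ be a ball compactly contained in the interior of a tile containing $v$.

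If the quasisymmetry group were infinite, Step 2 and the Arzel\`a--Ascoli theorem would give elements $\varphi\ne\mathrm{id}$ arbitrarily close to the identity. Once it is close enough, $\varphi$ fixes $v$ and maps $B$ into the interior of the same tile. On $B$ it has the form \eqref{affine} with linear part close to the identity, so it is a translation. This translation preserves the distance to $v$ at every point of $B$, so it is trivial.

Finally, by \eqref{affine}, the set of points of $G$ near which $\varphi$ is the identity is open and closed in $G$. Hence $\varphi=\mathrm{id}$, a contradiction.
\end{proof}

\subsection{Dimension three}
When $Y$ is a line, Theorem \ref{local} leaves $\psi$ free. We remove this freedom by branching along a self-affine graph of Kiesswetter's type \cite{Ki}.

\begin{proof}[Proof of Theorem \ref{main3}]
\emph{Step 1: the manifold.} Let $X=X^2_\lambda$ with $\lambda=1/6$. Since $\tau=-1$ whenever $x_2$ is an odd integer, $S_k(x_1,1)=(1-\lambda)k$. Choose an odd integer $N\ge5$ so large that the number $s$ defined by $N^{1/s}=e^{c(1-\lambda)}$ exceeds $\alpha_0(2)$. Then
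\begin{equation}\label{balance}
w((x_1,1),3^{-k})=N^{-k/s}.
\end{equation}
Let $Z$ be the torus $(X\times\R^{(s)})/2\Z^3$ with the quotient metric.

Put $(j_0,\dots,j_N)=(0,1,2,1,2,\dots,1,2,3)$. By the contraction principle there is a unique continuous function $\gamma:[0,1]\to[0,1]$ with $\gamma(0)=0$, $\gamma(1)=1$ and
\[
3\gamma\big((i+t)/N\big)=j_i+(j_{i+1}-j_i)\gamma(t)\qquad\text{for }0\le i<N,\ t\in[0,1].
\]
It satisfies $\gamma(1-t)=1-\gamma(t)$, vanishes only at $0$, and is not constant on any interval. Extend it to an even function of period $2$. By induction on $k$, each $y_0\in N^{-k}\Z$ satisfies $3^k\gamma(y_0)\in\Z$ and
\begin{equation}\label{zigzag}
\gamma(y_0\pm tN^{-k})=\gamma(y_0)+\varepsilon_\pm3^{-k}\gamma(t)\qquad\text{for }t\in[0,1],
\end{equation}
with signs $\varepsilon_\pm$ depending on $k$ and $y_0$.

Consider the curves $\Gamma_0=\{((0,0),y)\}$ and $\Gamma_1=\{((\gamma(y),1),y)\}$ in $Z$. Cut two copies of $Z$ along the horizontal segments from $(0,0)$ to $(\gamma(y),1)$, and glue them crosswise. This gives a double cover $\pi:M\to Z$ branched along $\Gamma_0\cup\Gamma_1$.

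The leaf $L_y\subseteq M$ at height $y$ is a flat surface of genus two with two cone points. The leaves form a bundle pulled back from an interval by $\gamma$, so $M$ is the required product. Give $M$ the pullback metric. It is Ahlfors regular as in Lemma \ref{geometry}, because segments lift. Away from the branch curves, $\pi$ is locally bi-Lipschitz.

\emph{Step 2: self-similarity.} We check the hypotheses of Lemma \ref{zoomlemma} in three cases. Let $K$ be a large constant.

Suppose that $\dist(\pi(p),\Gamma_1)<r$. Choose $k\ge2$ with $N^{-k/s}\approx Kr$. By \eqref{diam}, \eqref{balance} and \eqref{zigzag}, there is $y_0\in N^{-k}\Z$ such that $\pi(p)$ lies in the closed concentric box of three quarters the size of
\[
R=\{(x,y):|x-(\gamma(y_0),1)|<2\cdot3^{-k},\ |y-y_0|<N^{-k}\}.
\]
The set $O=\pi^{-1}(R)$ is the double cover of a box branched along a graph, so it is contractible.

Call the signs $\varepsilon_\pm$ together with the parity of $3^k\gamma(y_0)$ the \emph{type} of $R$. Fix one box $R'$ of each of the finitely many types that occur. The diagonal affine map from $R$ onto the fixed box of its type preserves $\Gamma_1$ by \eqref{zigzag}. Hence it lifts to a homeomorphism $F$ of the branched covers. By \eqref{rescale} and \eqref{balance}, it multiplies diameters in both factors by $\approx N^{k/s}$, as required.

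Suppose that $\dist(\pi(p),\Gamma_0)<r$. Use instead a box centered on $\Gamma_0$ at the height of $p$, with radii $3^{-k}$ and $t$ such that $w(0,3^{-k})\approx t^{1/s}\approx Kr$. Dilate it to have radii $1/9$ and $1/2$, and lift the dilation.

In the remaining case, write $\pi(p)=(x,y)$. Take a box centered at this point that misses both curves, with radii $3^{-k}$ and $t$ such that $w(x,3^{-k})\approx t^{1/s}\approx r/K$. Choose $x'$ with $27x'\equiv3^kx\pmod{2\Z^2}$ and $|x'_2-1/2|\le1/27$. The box centered at $(x',0)$ with radii $1/27$ and $1/2$ also misses both curves. Let $O$ be the sheet containing $p$, and lift the affine map between the two boxes to a map of sheets.

In the last two cases the required estimates again follow from \eqref{diam} and \eqref{rescale}. Thus $M$ is approximately self-similar and linearly locally contractible.

\emph{Step 3: leaves are preserved.} Let $\varphi$ be a quasisymmetric self-homeomorphism of $M$, and let $\Sigma=\pi^{-1}(\Gamma_0\cup\Gamma_1)$. The set $G=M\setminus(\Sigma\cup\varphi^{-1}(\Sigma))$ is connected. By Theorem \ref{local}, on $G$ the map $\varphi$ locally has the form $(3^kPx+b,\psi(y))$, with $k$ and $P$ constant.

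We claim that near any $z\notin\Sigma$, the height of $\varphi$ is constant along the leaf through $z$. This is clear if $z\in G$. Otherwise $\varphi(z)\in\Sigma\setminus\varphi(\Sigma)$. Take a small open disk about $\varphi(z)$ in its leaf, disjoint from $\varphi(\Sigma)$. The height of $\varphi^{-1}$ is locally constant on the punctured disk, and hence constant on the disk. By invariance of domain, the preimage of the disk is a neighborhood of $z$ in its leaf. This proves the claim.

Each set $L_y\setminus\Sigma$ is connected and dense in $L_y$. Applying the claim to $\varphi$ and $\varphi^{-1}$, we get $\varphi(L_y)=L_{\psi(y)}$ for a homeomorphism $\psi$ of $\R/2\Z$.

\emph{Step 4: finiteness.} On each leaf, $\varphi$ is locally a similarity of ratio $3^k$ outside a finite set. All leaves have the same area, so $k=0$. Thus $\varphi$ is an isometry between the flat leaves. It preserves their cone points, so $\varphi(\Sigma)=\Sigma$. The translation part $b$ is locally constant modulo $2\Z^2$ on $G$, hence constant.

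Pass to the finite index subgroup in which $P$ is the identity, $\psi$ preserves orientation, and both components of $\Sigma$ are preserved. Invariance of $\Gamma_0$ gives $b=0$. Invariance of $\Gamma_1$ then gives $\gamma\circ\psi=\gamma$, and in particular $\psi(0)=0$.

Suppose that $\psi\ne\mathrm{id}$. Then all points of some interval converge to the same fixed point under iteration of $\psi$, so $\gamma$ is constant on that interval. This is impossible. Hence $\pi\circ\varphi=\pi$, and $\varphi$ is one of the two deck transformations.
\end{proof}

\subsection{Concluding remarks}
\begin{remark}
The product term in $\tau$ is essential for Proposition \ref{bilip}. Without it, the difference $S_k(3x_1,x_2)-S_k(x_1,x_2)$ would telescope, and the map $(x_1,x_2)\mapsto(3x_1,x_2)$ would be locally bi-Lipschitz.
\end{remark}

\begin{remark}
Let $X$, $X'$ and $Y$ be compact admissible spaces, and let $s$ exceed the dimensions of $X$ and $X'$. Then $X\times Y^{(s)}$ and $X'\times Y^{(s)}$ are quasisymmetrically equivalent if and only if $X$ and $X'$ are bi-Lipschitz equivalent. Indeed, by Lemma \ref{leaves} a quasisymmetry maps each leaf onto a leaf, and by Proposition \ref{product} and compactness it is bi-Lipschitz there. The converse is immediate.
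\end{remark}

\begin{remark}
The method does not reach dimension two. Both factors would then be curves, and the Liouville theorem used in Proposition \ref{bilip} has no one-dimensional counterpart. We do not know whether an approximately self-similar closed surface can have a finite quasisymmetry group.
\end{remark}

\end{document}
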